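\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\SL}{\mathrm{SL}_2}
\newcommand{\SU}{\mathrm{SU}_2}
\newcommand{\Sk}{\mathcal S}
\newcommand{\FF}{\mathcal F}
\newcommand{\CC}{\mathcal C}
\newcommand{\RR}{\mathcal R}
\newcommand{\I}{\mathrm i}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\epsilon}{\varepsilon}

\title[Two curves act irreducibly]
{The Witten-Reshetikhin-Turaev representation\\ is irreducible on two curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bonahon and Wong proved that the Witten-Reshetikhin-Turaev representation of the Kauffman skein algebra of a closed surface is irreducible. In every genus we construct two simple closed curves which by themselves act irreducibly, at every primitive $2N$--root of unity with $N$ odd and sufficiently large. For large prime $N$, the two corresponding Dehn twists act irreducibly as well.
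\end{abstract}
\maketitle

Let $S$ be a connected closed oriented surface of genus $g\geq 2$. To a primitive $2N$--root of unity $A$, the Witten-Reshetikhin-Turaev topological quantum field theory \cite{BHMV} attaches a finite-dimensional representation $\rho\colon \Sk^A(S)\to\End(V_S)$ of the Kauffman skein algebra. We call $N$ the \emph{level}. Bonahon and Wong \cite{BW} proved that $\rho$ is irreducible at every level; see also Gelca-Uribe \cite{GU}, and Koberda-Santharoubane \cite{KS} for surfaces with marked points.

How much of the skein algebra is needed for this? Santharoubane \cite{San} showed that $2g+1$ simple closed curves generate the skein algebra over $\Q(A)$, so that these curves act irreducibly at all large levels. Our main result is that two curves are enough at large odd levels, whatever the genus.

\begin{thm}
\label{thm:Main}
There exist two non-separating simple closed curves $\alpha$, $\gamma\subset S$ and an integer $N_0$ with the following property. For every odd $N\geq N_0$ and every primitive $2N$--root of unity $A$, the restriction of $\rho\colon \Sk^A(S)\to\End(V_S)$ to the subalgebra generated by $\alpha$ and $\gamma$ is irreducible. Equivalently, $\rho(\alpha)$ and $\rho(\gamma)$ generate the algebra $\End(V_S)$.
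\end{thm}

The curves do not depend on $N$, and they are constructed in \S\ref{sec:Curves}. Their number is clearly minimal. Neither of the two restrictions on $N$ can be removed.

\begin{prop}
\label{prop:Sharp}
If $N\geq 6$ is even, no family of fewer than $2g$ simple closed curves acts irreducibly on $V_S$. If $N=5$, no pair of simple closed curves acts irreducibly on $V_S$.
\end{prop}

At prime levels, the mapping class group of $S$ acts irreducibly on $V_S$ by Roberts's argument \cite{Rob}, and its image is even dense by Larsen-Wang \cite{LW}; see \cite{DGS} for recent extensions. Density can be used to put two curve operators in general position, but only one level at a time. Theorem~\ref{thm:Main} provides a single small subgroup that works for almost all primes.

\begin{cor}
\label{cor:Twists}
For all but finitely many primes $N$, the projective action of the mapping class group on $V_S$ remains irreducible on the subgroup generated by the Dehn twists along $\alpha$ and $\gamma$.
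\end{cor}

To prove Theorem~\ref{thm:Main}, we decompose $\rho(\gamma)$ according to the amount by which it shifts the eigenspaces of $\rho(\alpha)$. In \S\ref{sec:Leading} and \S\ref{sec:Bulk}, we recover from the two leading terms of this decomposition the action of the whole skein algebra on most eigenspaces. This method breaks down on a bounded number of eigenspaces, where the eigenvalue is close to $0$. These are treated in \S\ref{sec:Middle} by a limit as $N\to\infty$. Because of this last step we obtain no explicit value of $N_0$, and we do not determine the exceptional odd levels.

Several of our tools are borrowed. Leading terms with respect to a curve appear in \cite{ChM, DS}, the fact that disjoint arcs commute up to a scalar is central to \cite{Mul}, the annular tangles of \S\ref{sec:Leading} belong to the affine Temperley-Lieb algebra of \cite{GL}, and limits of normalized traces of curve operators are studied in \cite{MN}.

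\section{Curve operators}
\label{sec:Operators}

A \emph{curve} will mean a simple closed curve in $S$, and $\tau_c$ denotes the Dehn twist along $c$. Let $\Sk(S)$ be the skein algebra over $\Z[A^{\pm1}]$. It is freely spanned by the multicurves without trivial components, and $\Sk^A(S)$ is its specialization at a complex number $A$. Set
$$
q=A^2,\qquad [k]=\frac{q^k-q^{-k}}{q-q^{-1}},\qquad \lambda_k=-q^k-q^{-k},\qquad d=\lambda_1 .
$$
If two curves $c$ and $c'$ cross exactly once, the two smoothings $c_\pm$ of the crossing are the curves $\tau_c^{\pm1}(c')$, and
\begin{equation}
\label{eq:Once}
cc'=Ac_++A^{-1}c_-,\qquad c'c=A^{-1}c_++Ac_- .
\end{equation}

It is convenient to work at level $2N$ instead of $N$. Until \S\ref{sec:End}, we let $V$ be the Witten-Reshetikhin-Turaev space of $S$ for the primitive $4N$--root of unity $A=-\mathrm e^{\pi\I/2N}$, where $N\geq3$. We use the same symbol for a skein and for its action on $V$.

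The following facts are known. Parts (1) and (2) come from \cite{BHMV}. Parts (3) and (4) are instances of the recoupling formulas of \cite{MV}; the matrices are written out in \cite{MP}. Part (5) is \cite[3.2]{KS}.

\begin{lem}
\label{lem:Facts}
\begin{enumerate}
\item The space $V$ has a positive definite hermitian form for which every curve $c$ is self-adjoint. The eigenvalues of $c$ are among the distinct numbers $\lambda_1,\dots,\lambda_{N-1}$, and they all occur if $c$ is non-separating. An eigenvector for $\lambda_a$ is said to have \emph{color} $a$ on $c$. Cutting $S$ along disjoint curves decomposes $V$ as a sum, over their colors, of the tensor products of the spaces of the pieces.

\item A link diagram that crosses $c$ in $k$ points can only change the color on $c$ by an element of $\{-k,-k+2,\dots,k\}$.

\item Let $c$ and $c'$ cross once in a one-holed torus. The boundary color is an odd number $2j+1$, and the colors on $c$ are then $j+1,\dots,N-1-j$, each with multiplicity one. For consecutive colors $a$, $a+1$ in this range, the product of the two corresponding off-diagonal entries of $c'$ is
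$$
1-\frac{[j][j+1]}{[a][a+1]}=\frac{[a-j][a+j+1]}{[a][a+1]}\neq0 .
$$

\item Let $c$ and $c'$ have intersection number $2$ in a four-holed sphere with fixed boundary colors. The colors on $c$ have multiplicity one and form an arithmetic progression of step $2$, and the entries of $c'$ between consecutive colors are non-zero. If $c$ separates boundary colors $a$, $a$ from boundary colors $b$, $b'$, the color $1$ occurs only when $b=b'$, and the progression is then $1,3,\dots,2\min(a,N-a,b,N-b)-1$.

\item If $c$ is non-separating, the curves disjoint from $c$ act irreducibly on each eigenspace of $c$. \qed
\end{enumerate}
\end{lem}

Let $J_c$ be the involution of $V$ that acts by $(-1)^a$ on the vectors of color $a$ on $c$. By Part~(2), $J_c$ commutes or anticommutes with a curve $c'$ according to whether $c$ and $c'$ cross an even or an odd number of times.

Given two curves $\alpha$ and $\gamma$, let $\CC_N\subset\End(V)$ be the algebra of operators commuting with $\alpha$, with $\gamma$ and with all the $J_c$. It is closed under adjoints.

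\begin{lem}
\label{lem:Reduction}
If $N$ is odd and $\CC_N=\C\,\Id$, then $\alpha$ and $\gamma$ act irreducibly on the level $N$ space $V_S$, for every primitive $2N$--root of unity.
\end{lem}

\begin{proof}
By Galois conjugation, it is enough to treat one root. For the root $A^{1+N^2}$, there is by \cite[Theorem~1.5]{BHMV} an isomorphism $V\cong V'\otimes V_S$ under which each curve $c$ acts by $\pi(c)\otimes\rho(c)$, with $\pi(c)^2=\Id$. Let $S_k$ be the Chebyshev polynomial such that $S_k(x+x^{-1})=(x^{k+1}-x^{-k-1})/(x-x^{-1})$. Evaluating on eigenvalues gives $S_{N-2}(c)=J_c$ on $V$, and $S_{N-2}(\rho(c))=\Id$ on $V_S$. Since $S_{N-2}$ is an odd polynomial, $J_c=\pi(c)\otimes\Id$.

If $W\subset V_S$ is invariant under $\rho(\alpha)$ and $\rho(\gamma)$, then $V'\otimes W$ is invariant under the self-adjoint operators $\alpha$, $\gamma$ and $J_c$. The orthogonal projection onto it belongs to $\CC_N$, so that $W$ is $0$ or $V_S$.
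\end{proof}

\section{The two curves}
\label{sec:Curves}

Consider a curve $\alpha$ with an annular neighborhood $U=\alpha\times[-1,1]$, and disjoint bands $B_0,\dots,B_{2g-1}$ outside of $U$, each joining the upper boundary of $U$ to its lower boundary. A curve $c\subset U\cup\bigcup_iB_i$ is \emph{ascending} if it is transverse to the circles $\alpha\times\{t\}$ and runs lengthwise through the bands. Let $m_i(c)$ be the number of its passages through $B_i$, and set $n(c)=\sum_im_i(c)$. Let $\beta_i$ be an ascending curve that passes once through $B_i$ and through no other band; it is unique up to twists along $\alpha$. Finally, let $\sigma_i$ be the boundary of the one-holed torus $U\cup B_i$.

\begin{lem}
\label{lem:Bands}
The curve $\alpha$ and the bands can be chosen so that the complement of $U\cup\bigcup_iB_i$ is a union of disks, and so that $\alpha,\beta_0,\dots,\beta_{2g-1}$ generate the algebra $\Sk(S)\otimes\Q(A)$.
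\end{lem}

\begin{proof}
The $2g+1$ Humphries curves \cite[\S4.4]{FM} cut $S$ into disks, and they generate $\Sk(S)\otimes\Q(A)$ by \cite{San}. They can be described as one curve $\alpha$ together with mutually disjoint chains $h^1,h^2,\dots$, where consecutive curves of a chain cross once, where $h^1$ crosses $\alpha$ once, and where there are no other crossings.

For each chain, the first band is a neighborhood of the arc $h^1-U$. The curve $h^k$ crosses the $(k-1)$--th band once and misses the earlier ones. Let the $k$--th band follow the left side of the $(k-1)$--th band until it meets $h^k$, go around $h^k$, and then follow the right side of the $(k-1)$--th band. The bands obtained in this way are disjoint. Sliding their ends shows that their union with $U$ is isotopic to a regular neighborhood of the Humphries curves.

Up to twists along $\alpha$, the curves associated to the $(k-1)$--th and $k$--th bands cross once and have $h^k$ as one of their smoothings. By \eqref{eq:Once}, the algebra generated by $\alpha$ and the $\beta_i$ therefore contains all the Humphries curves.
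\end{proof}

We fix this choice. If two ascending curves $c$ and $c'$ cross once, smoothing upwards the union of $c$ and of $k$ parallel copies of $c'$ gives an ascending curve $c+kc'$. It is equal to $\tau_{c'}^{\pm k}(c)$, it crosses $c'$ once, and $m_i(c+kc')=m_i(c)+km_i(c')$.

\begin{lem}
\label{lem:Gamma}
There exist ascending curves $\gamma_0=\beta_0$ and $\gamma_j=\gamma_{j-1}+k_jc_j$, for $1\leq j\leq 2g-1$, such that:
\begin{enumerate}
\item $c_j$ is an ascending curve that crosses $\gamma_{j-1}$ once, and $n(c_j)$ is odd;
\item $m_i(c_j)$ is positive for $i<j$, is equal to $1$ for $i=j$, and is $0$ for $i>j$;
\item $k_j$ is divisible by $4$, and $k_j>n(\gamma_{j-1})+1$;
\item the sums $\sum_{i\in I}m_i(\gamma_j)$, for $I\subset\{0,\dots,j\}$, are pairwise distinct.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that $\gamma_{j-1}$ has been constructed. It cuts $U$ into rectangles, each of which lies to the right of one of its strands. Travel through $B_j$, enter $U$ from below, and cross the next strand of $\gamma_{j-1}$ on the right. Then follow $\gamma_{j-1}$ along its right side until first reaching the rectangle at the top of which $B_j$ begins, and close up. This gives an ascending curve $c$ that crosses $\gamma_{j-1}$ once, with $m_j(c)=1$. Since $n(\gamma_{j-1})$ is odd, one of $c+\gamma_{j-1}$ and $c+2\gamma_{j-1}$ satisfies (1) and (2); call it $c_j$.

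Let $\ell$ be a non-zero linear form in $m_0,\dots,m_j$ with coefficients in $\{0,\pm1\}$. If $\ell(\gamma_{j-1})=0$, then $\ell=\pm m_j$ by induction, and $\ell(c_j)\neq0$. Therefore $\ell(\gamma_{j-1})+k_j\ell(c_j)\neq0$ for all large $k_j$, which gives (3) and (4).
\end{proof}

The second curve of Theorem~\ref{thm:Main} is $\gamma=\gamma_{2g-1}$. We write $m_i=m_i(\gamma)$ and $n=n(\gamma)$. Every $m_i$ is at least $4$, and $m_0$ is the only one that is odd. In particular $n$ is odd, and both $\alpha$ and $\gamma$ are non-separating.

\section{The two leading terms of $\gamma$}
\label{sec:Leading}

From now on, $N$ is large compared to $n$. Let $V_a\subset V$ consist of the vectors of color $a$ on $\alpha$. For an operator $O$, let $O^{[k]}$ be the component of $O$ that sends each $V_a$ to $V_{a+k}$.

\subsection{The first term}

Let $\FF_k\subset\Sk(S)$ be spanned by the link diagrams that cross $\alpha$ at most $k$ times. By Lemma~\ref{lem:Facts}(2), $D^{[k]}=0$ for $D\in\FF_{k-2}$, and $(DD')^{[k+k']}=D^{[k]}D'^{[k']}$ for $D\in\FF_k$ and $D'\in\FF_{k'}$.

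A \emph{$k$--diagram} is a diagram without crossings that meets $U$ in $k$ ascending arcs. Suppose that a $k$--diagram $D$ and a $k'$--diagram $D'$ are disjoint outside of $U$. Let $\iota(D,D')$ be their algebraic number of crossings when the arcs in $U$ are oriented upwards, and let $D+D'$ be obtained by smoothing these crossings upwards. Every other smoothing has an arc that turns back. With the appropriate sign convention for $\iota$, it follows that
\begin{equation}
\label{eq:Product}
DD'\equiv A^{\iota(D,D')}(D+D'),\qquad D'D\equiv A^{-\iota(D,D')}(D+D') \pmod{\FF_{k+k'-2}} .
\end{equation}

For a $k$--diagram $D$ with $1\leq k\leq n$, let $R^{\pm1}D$ be obtained by shifting the upper ends of the arcs of $D\cap U$ by one step. Modulo $\FF_{k-2}$, we have $\alpha D\equiv A^kRD+A^{-k}R^{-1}D$ and $D\alpha\equiv A^{-k}RD+A^kR^{-1}D$. On $V_a$, the leading components of $\alpha D$ and $D\alpha$ are $\lambda_{a+k}D^{[k]}$ and $\lambda_aD^{[k]}$. Solving this linear system gives
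\begin{equation}
\label{eq:Rotation}
(R^{\pm1}D)^{[k]}=(-A^{2a+k})^{\pm1}D^{[k]}\quad\text{on }V_a .
\end{equation}

Set $x_i=\beta_i^{[1]}$ and $X=\gamma^{[n]}$. Then $\beta_i=x_i+x_i^*$, and $x_i$ commutes with $\sigma_i$. By \eqref{eq:Rotation}, twisting $\beta_i$ along $\alpha$ only multiplies $x_i$ by a non-zero scalar on each $V_a$.

\begin{lem}
\label{lem:Injective}
The operator $x_i$ is injective on $V_a$ when $a<N/2$. On each $V_a$, the operator $X$ is a non-zero multiple of $\prod_ix_i^{m_i}$, with the $n$ factors taken in any order. In particular, $X$ is injective on $V_a$ when $a+n<N/2$.
\end{lem}

\begin{proof}
The colors $2j+1$ of $\sigma_i$ on $V_a$ have $j\leq a-1$. If $a<N/2$, then $a+1\leq N-1-j$ and Lemma~\ref{lem:Facts}(3) gives the first statement. By \eqref{eq:Product}, $\prod_i\beta_i^{m_i}$ is congruent modulo $\FF_{n-2}$ to a power of $A$ times some $R^k\gamma$, and \eqref{eq:Rotation} gives the second one.
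\end{proof}

\subsection{The second term}

Identify $U$ with $(\R/n\Z)\times[-1,1]$ so that $\gamma\cap U$ consists of the vertical arcs over the integers. The \emph{gap} $s$ is the interval between $s$ and $s+1$. There are integers $s_i$, $t_i$ such that, for $1\leq j\leq m_i$, the $j$--th arc of $\gamma\cap B_i$ joins the lower point $s_i+j$ to the upper point $t_i+j$.

An integer congruent modulo $n$ to some $s_i$ is a \emph{lower corner}, and an integer congruent to some $t_i$ is an \emph{upper corner}. A \emph{corner pair} $(s,t)$ consists of a lower corner and an upper corner. It is a \emph{band pair} if $s\equiv s_i$ and $t\equiv t_i$ for the same $i$. Since $\gamma$ is connected, every band pair has $t\not\equiv s\pmod n$.

For $s$, $t\in\Z$, we define a tangle $e_{s,t}$ in $U$ by describing its lift to the universal cover. On the lower boundary, join $s+kn$ to $s+1+kn$ by a turn-back for every $k\in\Z$, and number the remaining integer points consecutively so that $s-1$ has number $s-1$. Do the same on the upper boundary with $t$ in place of $s$. Then join the points that have equal numbers.

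We have $e_{s+n,t+n}=e_{s,t}$. The two tangles $e_{s\pm n,t}$ are obtained from $e_{s,t}$ by shifting its $n-2$ through arcs by two steps, in opposite directions. If tangles are multiplied by placing the second factor on the upper side of the first, then
\begin{equation}
\label{eq:TL}
e_{s,t}e_{t,t}=d\,e_{s,t},\qquad e_{s,t\pm1}e_{t,t}=e_{s,t},
\end{equation}
while $e_{s,u}e_{t,t}$ has $n-4$ through arcs if $u\not\equiv t,t\pm1\pmod n$.

Let $E_{s,t}$ be the $(n-2)$--diagram obtained by replacing $\gamma\cap U$ with $e_{s,t}$ and pushing the two turn-backs out of $U$. Let $(s,t)$ be a band pair for $B_i$, and let $0<j<m_i$. Then $E_{s+j,t+j}$ contains a trivial circle, and deleting it leaves an $(n-2)$--diagram $M_{s,t}$. This diagram does not depend on $j$, because the remaining arcs of $B_i$ always have ends numbered $s+1,\dots,s+m_i-2$ and $t+1,\dots,t+m_i-2$. Sliding a turn-back along $B_i$ and arguing as for \eqref{eq:TL}, we find that
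\begin{equation}
\label{eq:Slide}
E_{s+j,t+j}=d\,M_{s,t},\qquad E_{s+j,t+j\pm1}=E_{s+j\pm1,t+j}=M_{s,t}.
\end{equation}
The same slide shows that $E_{s',t'}\in\FF_{n-4}$ whenever $(s',t')$ is neither a corner pair nor one of the pairs occurring in \eqref{eq:Slide}.

For a corner pair, set $H_{s,t}=E_{s,t}-d\,M_{s,t}$ if $(s,t)$ is a band pair, and $H_{s,t}=E_{s,t}$ otherwise. For $l\in\Z$, define
$$
K_l=\sum_{t-s=l}H_{s,t}\in\FF_{n-2},
$$
where the sum is over corner pairs modulo translation by $(n,n)$.

\begin{lem}
\label{lem:Second}
If $2\leq a<N/2-n$, the restriction to $V_a$ of $\sum_{|l|<n}\bigl[n-|l|\bigr]K_l^{[n-2]}$ is a scalar multiple of the restriction of $\gamma^{[n-2]}$.
\end{lem}

\begin{proof}
Set $f(l)=[n-|l|]$ for $|l|\leq n$, and $f(l)=0$ otherwise. Then
\begin{equation}
\label{eq:Harmonic}
f(l-1)+d\,f(l)+f(l+1)=
\begin{cases}
\lambda_n&\text{if }l=0,\\
1&\text{if }l=\pm n,\\
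0&\text{otherwise.}
\end{cases}
\end{equation}
We first check that, when summing over all $(s,t)\in\Z^2$ modulo $(n,n)$,
\begin{equation}
\label{eq:Sum}
\sum f(t-s)E_{s,t}\equiv\sum_lf(l)K_l\pmod{\FF_{n-4}} .
\end{equation}
If $s$ is not a lower corner, the sum over $t$ vanishes by \eqref{eq:Slide} and \eqref{eq:Harmonic}. The terms where the first index is a corner and the second one is not come in pairs $E_{s,t+1}$ and $E_{s+m_i,t+m_i-1}$, one for each band pair $(s,t)$. With $l=t-s$, they add up to $\bigl(f(l+1)+f(l-1)\bigr)M_{s,t}=-d\,f(l)M_{s,t}$. The remaining terms are corner pairs, and \eqref{eq:Sum} follows.

Now consider the algebra of tangles in $U$ with $n$ ends on each side, modulo the Kauffman relations. For such a tangle $T$, replace $\gamma\cap U$ with $T$, and let $\theta(T)\colon V_a\to V_{a+n-2}$ be the corresponding block of the resulting operator. Set $\Theta=\sum f(t-s)e_{s,t}$. By \eqref{eq:TL} and \eqref{eq:Harmonic},
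$$
\Theta e_{t,t}\equiv e_{t-n,t}+e_{t+n,t}+\lambda_ne_{t,t}
$$
modulo tangles with at most $n-4$ through arcs. Let $\Delta=\lambda_n-\lambda_{2a+n-2}$. Then \eqref{eq:Rotation}, applied with $k=n-2$, gives $\theta\bigl((\Theta-\Delta)e_{t,t}T\bigr)=0$ for every $T$. A crossingless tangle $T$ with a turn-back satisfies $e_{t,t}T=d\,T$ for some $t$. Therefore $\theta\bigl((\Theta-\Delta)T\bigr)=0$ for every $T$ in the ideal $\mathcal I$ spanned by such tangles.

Let $F$ and $\bar F$ be the tangles formed by the $n$ vertical arcs and a copy of $\alpha$ passing respectively over and under them. Modulo $\mathcal I$, they are equal to $A^{\pm n}R+A^{\mp n}R^{-1}$, so that
$$
Q=F^2+\bar F^2+\lambda_nF\bar F+(q^n-q^{-n})^2
$$
belongs to $\mathcal I$. On the other hand, $\theta(TF)=\lambda_{a+n-2}\,\theta(T)$ and $\theta(T\bar F)=\lambda_a\,\theta(T)$. Consequently,
$$
0=\theta\bigl((\Theta-\Delta)Q\bigr)=(\lambda_{a+n-2}-\lambda_{a+n})(\lambda_{a+n-2}-\lambda_{a-n})\,\theta(\Theta-\Delta).
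$$
The two scalar factors are non-zero by our hypothesis on $a$. Thus $\theta(\Theta)=\Delta\,\gamma^{[n-2]}$ on $V_a$, and \eqref{eq:Sum} completes the proof.
\end{proof}

The next lemma will allow us to separate the terms of this sum.

\begin{lem}
\label{lem:Weights}
There is a sign $\epsilon=\pm1$ such that $XK_l^{[n-2]}=q^{2\epsilon l}K_l^{[n-2]}X$ for every $l$.
\end{lem}

\begin{proof}
Draw a second copy $\gamma'$ of $\gamma$ so that, in each band, its first two arcs are to the left of all the arcs of $\gamma$, and its other arcs are to the right. For a corner pair $(s,t)$, construct $D=E_{s,t}$ from $\gamma'$. For a band pair, construct also $D=M_{s,t}$ from $\gamma'$, by deleting the first two arcs of the band. In both cases, $D$ is disjoint from $\gamma$ outside of $U$.

Let $p_-(u)$ and $p_+(u)$ be the numbers carried by the points of $D$ that are immediately to the left of the lower and upper ends of the vertical arc of $\gamma$ over $u$. Up to a universal sign, $\iota(\gamma,D)=\sum_{u=1}^n\bigl(p_+(u)-p_-(u)\bigr)$. The same sum for $\gamma'$ is the algebraic self-intersection number of $\gamma$, and is therefore $0$. Passing from $\gamma'$ to $D$ lowers $p_-(u)$ by $2\lceil(u-s)/n\rceil$, and $p_+(u)$ by $2\lceil(u-t)/n\rceil$. Since $\sum_{u=1}^n\lceil(u-s)/n\rceil=n-s$, we obtain $\iota(\gamma,D)=2\epsilon(t-s)$. The lemma now follows from \eqref{eq:Product}.
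\end{proof}

\subsection{Recombining the pieces of the second term}

Fix $i$, and set $s^*=s_i+2$ and $t^*=t_i+2$. Draw $\beta_i$ between the second and third arcs of $\gamma\cap B_i$, and close it up in $U$ by an arc that lifts to a segment from the lower gap $s^*$ to the upper gap $t^*$. Set $M=M_{s_i,t_i}$ and $Y_i=M^{[n-2]}$.

A family of disjoint ascending arcs in $U$ with given ends is determined by its algebraic number of crossings with $\beta_i$. This number is the same for $M$ and for $\gamma$, so that $\gamma=M+2\beta_i$. By \eqref{eq:Product},
\begin{equation}
\label{eq:XY}
X=\kappa\,x_i^2Y_i=\kappa^{-1}Y_ix_i^2,\qquad\text{where }\kappa=A^{-2\iota(\beta_i,\gamma)} .
\end{equation}

\begin{lem}
\label{lem:Sigma}
There is a linear combination $Z_i$ of the skeins $K_l$ such that $Z_i^{[n-2]}=Y_i(\sigma_i-d)$ on $V_a$ whenever $a+n<N/2$.
\end{lem}

\begin{proof}
The curve $\sigma_i$ consists of two parallel copies of $\beta_i\cap B_i$, and of two arcs that run along the components of $\partial U$ and cross all $n$ strands of $\gamma$. Expand $\gamma\sigma_i$ modulo $\FF_{n-2}$. Along each of these two arcs, the smoothings that leave $n$ strands going through $U$ are those that are of one type at the first $k$ crossings and of the other type at the last $n-k$, for some $0\leq k\leq n$. The two arcs are mirror images of each other. Hence, for some sign $\epsilon'$,
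$$
\gamma\sigma_i\equiv\sum_{k,k'=0}^nq^{\epsilon'(k'-k)}D_{k,k'},
$$
where $D_{k,k'}$ has a turn-back after the $k$--th lower crossing and a turn-back after the $k'$--th upper crossing.

When $k$ or $k'$ is $0$ or $n$, the corresponding turn-back joins an arc of $\sigma_i$ to an adjacent arc of $\gamma$, and slides along $B_i$. This gives $D_{0,0}=D_{n,n}=d\,\gamma$ and $D_{0,1}=D_{1,0}=D_{n-1,n}=D_{n,n-1}=\gamma$, and the other terms of this kind belong to $\FF_{n-2}$. Their total contribution is $2(d+q+q^{-1})\gamma=0$.

When $0<k,k'<n$, consider $E=E_{s^*+k,t^*+k'}$. Its lower points between the gaps $s^*$ and $s^*+n$ are numbered starting from $s^*+1$, and similarly on the upper side. Therefore $\iota(\beta_i,E)=\iota(\beta_i,\gamma)$, and $D_{k,k'}=E+2\beta_i\equiv\kappa\,\beta_i^2E$. Writing $\Sigma$ for the open square $(s^*,s^*+n)\times(t^*,t^*+n)$ and setting $f(l)=q^{\epsilon'(l-t_i+s_i)}$, we have shown that
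\begin{equation}
\label{eq:Square}
\gamma\sigma_i\equiv\kappa\,\beta_i^2\sum_{(s,t)\in\Sigma}f(t-s)E_{s,t}\pmod{\FF_{n-2}} .
\end{equation}

Since $f(l-1)+d\,f(l)+f(l+1)=0$ for every $l$, this sum can be evaluated exactly like \eqref{eq:Sum}. The only change is that the rows $s=s^*+1$ and $s=s^*+n-1$, which are not corners because $m_i\geq4$, each miss one term. Together they contribute $-(q+q^{-1})M=d\,M$. The sum in \eqref{eq:Square} is thus congruent to $d\,M+Z_i$ modulo $\FF_{n-4}$, where
$$
Z_i=\sum_{\text{corner pairs }(s,t)\in\Sigma}f(t-s)H_{s,t}.
$$
Taking leading terms in \eqref{eq:Square} and using \eqref{eq:XY}, we obtain $x_i^2Y_i(\sigma_i-d)=x_i^2Z_i^{[n-2]}$. The factor $x_i^2$ can be cancelled by Lemma~\ref{lem:Injective}.

It remains to see that $Z_i$ is a combination of the $K_l$. Every corner pair has exactly one representative in $\Sigma$ modulo $n\Z^2$. It is therefore enough to show that, for corner pairs $(s,t)$ and $(s',t')$ in $\Sigma$, the congruence $t-s\equiv t'-s'\pmod n$ forces an equality. Now, $|s-s'|=\sum_{k\in I}m_k$ and $|t-t'|=\sum_{k\in I'}m_k$ for index sets $I$ and $I'$ that do not contain $i$. If the equality failed, these two sums would add up to $n$. The sum over $I'$ would then be equal to the sum over the complement of $I$, which contains $i$. This contradicts Lemma~\ref{lem:Gamma}(4).
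\end{proof}

\section{The commutant is scalar away from the middle colors}
\label{sec:Bulk}

Every $\Phi\in\CC_N$ preserves each $V_a$, and commutes with each $\gamma^{[k]}$.

\begin{prop}
\label{prop:Bulk}
There is a constant $C$ such that, for every odd $N$, each $\Phi\in\CC_N$ acts by a single scalar on the sum of the spaces $V_a$ with $C\leq a\leq N/2-C$.
\end{prop}

\begin{proof}
We consider operators $O$ that are defined for all large odd $N$, and that shift the color on $\alpha$ by an amount bounded independently of $N$. Call $O$ \emph{good} if there is a constant $C$ such that the commutator $[\Phi,O]$ vanishes on $V_a$ for every odd $N$, every $\Phi\in\CC_N$ and every $C\leq a\leq N/2-C$. Increasing $C$ makes this condition void for any prescribed finite set of levels.

Good operators are closed under sums, products and adjoints, under taking components $O^{[k]}$, and under multiplication by scalars depending on $N$ and $a$. They can also be cancelled. Namely, suppose that $O$ is a product of operators $x_i$ or a power of $X$, and that $O$ and $OO'$ are good. Then $O'$ is good, by Lemma~\ref{lem:Injective} and the identity $O[\Phi,O']=[\Phi,OO']-[\Phi,O]O'$.

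Our goal is to show that every skein is good.

\begin{lem}
\label{lem:ZGood}
The operator $Y_i(\sigma_i-d)$ is good for every $i$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:Second}, $T=\sum_{|l|<n}[n-|l|]K_l^{[n-2]}$ is good. So is, by Lemma~\ref{lem:Weights},
$$
X^{2n-k}\,T\,X^k=\sum_{|l|<n}q^{-2\epsilon lk}\bigl[n-|l|\bigr]X^{2n}K_l^{[n-2]}
$$
for $0\leq k\leq 2n$. When $N>2n$, the numbers $q^{2l}$ with $|l|<n$ are distinct and the coefficients $[n-|l|]$ are non-zero. Inverting a Vandermonde matrix and cancelling $X^{2n}$, we see that $K_l^{[n-2]}$ is good for $|l|<n$. The same then holds for every $l$, since $K_{l+n}^{[n-2]}$ and $K_l^{[n-2]}$ are proportional on each $V_a$ by \eqref{eq:Rotation}. We conclude with Lemma~\ref{lem:Sigma}.
\end{proof}

Let $\Pi_i$ be the orthogonal projection onto the kernel of $\sigma_i-d$, that is, onto the vectors of color $1$ on $\sigma_i$.

\begin{lem}
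\label{lem:SigmaGood}
The operators $\sigma_i$, $\Pi_i$ and $(1-\Pi_i)x_i^2$ are good.
\end{lem}

\begin{proof}
Set $Z=Y_i(\sigma_i-d)$. For the colors under consideration, $Y_i$ is injective by \eqref{eq:XY}, so the kernel of $Z$ in $V_a$ is $\Pi_iV_a$. This kernel is preserved by $\Phi$ and by $\Phi^*$. Therefore $\Pi_i$ is good.

Consider $O=(\sigma_i-d)^{-1}(1-\Pi_i)x_i^2$, where the inverse is taken on the image of $1-\Pi_i$. By \eqref{eq:XY}, $ZO=\kappa X(1-\Pi_i)$ is good, and hence $Z[\Phi,O]=0$. The image of $[\Phi,O]$ is contained in that of $1-\Pi_i$, on which $Z$ is injective. It follows that $O$ is good.

Write $u_j=[j][j+1]$, so that $\lambda_{2j+1}-d=-(q-q^{-1})^2u_j$. The good operator $O^*O$ vanishes on $\Pi_iV_a$. By Lemma~\ref{lem:Facts}(3), it acts on the vectors of $V_a$ of color $2j+1$ on $\sigma_i$, where $1\leq j\leq a-1$, by the scalar
$$
(q-q^{-1})^{-4}\Bigl(\frac1{u_j}-\frac1{u_a}\Bigr)\Bigl(\frac1{u_j}-\frac1{u_{a+1}}\Bigr).
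$$
Since $0<u_1<\dots<u_{a+1}$ when $a+1<N/2$, these scalars are positive and distinct. Thus $\sigma_i$ is a polynomial in $O^*O$ on $V_a$, and is good. So is $(\sigma_i-d)O=(1-\Pi_i)x_i^2$.
\end{proof}

The next step is the one that requires $g\geq2$.

\begin{lem}
\label{lem:SquareGood}
The operator $x_i^2$ is good.
\end{lem}

\begin{proof}
Consider $G=[\Phi,x_i^2]\colon V_a\to V_{a+2}$, where $a\geq6$, and where $a$ and $a+2$ are in the range provided by Lemma~\ref{lem:SigmaGood} for all the bands. That lemma gives $G=\Pi_iG\Pi_i$.

Let $k\neq i$. Cutting $U\cup B_i\cup B_k$ along $\alpha$ produces a four-holed sphere, bounded by two copies of $\alpha$ and by two curves $\delta_k$ and $\delta_k'$. We claim that the image of $G$ only involves colors $b$ on $\delta_k$ such that $\min(b,N-b)\leq7$.

Both $\sigma_i$ and $\sigma_k$ separate the two copies of $\alpha$ from $\delta_k\cup\delta_k'$. They are the curves of slopes $\pm1$ for a suitable identification of the four-holed sphere with a pillowcase. The product of the curves of slopes $0$ and $\infty$ is $A^{\pm2}\sigma_i+A^{\mp2}\sigma_k$, plus products of boundary curves. By Lemma~\ref{lem:Facts}(4), the matrix of $\sigma_i$ in the eigenbasis of $\sigma_k$ consequently has non-zero entries between colors that differ by $4$, and zero entries between colors that differ by more.

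For boundary colors $a,a,b,b$, let $v_{a,b}$ span the line of color $1$ on $\sigma_i$. The colors available on $\sigma_k$ are $1,3,\dots,2L-1$, with $L=\min(a,b,N-b)$. Since $v_{a,b}$ is an eigenvector of $\sigma_i$, the smallest color that it involves on $\sigma_k$ is at most $3$, and the largest one is at least $2L-3$.

Decompose $G$ into blocks according to the colors on $\delta_k$ and $\delta_k'$. Because $G=\Pi_iG\Pi_i$, a non-zero block is the tensor product of a rank one map $v\mapsto\langle v,v_{a,b'}\rangle\,v_{a+2,b}$ with a map between spaces of the complementary surface. On the other hand, $\beta_i$ crosses $\sigma_k$ twice and $\Phi$ commutes with $\sigma_k$, so that each block of $G$ changes the color on $\sigma_k$ by at most $4$. The colors involved in $v_{a+2,b}$ therefore differ by at most $8$. This gives $\min(a+2,b,N-b)\leq7$, and proves the claim.

The surface $U\cup\bigcup_kB_k$ has genus $g\geq2$, whereas $U\cup B_i$ has genus $1$. Hence there are two bands $B_k$ and $B_l$ whose ends alternate along $\sigma_i$. The curves $\delta_k$ and $\delta_l$ then cross once.

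Let $w$ be in the image of $G$. By the claim applied to $\delta_l$, we have $p(\delta_l)w=0$ for a monic polynomial $p$ of degree $14$. Suppose that $w$ involves a color at most $7$ on $\delta_k$, and let $b$ be the largest such color. All its higher colors are at least $N-7$. When $N>42$, Lemma~\ref{lem:Facts}(3) then shows that $p(\delta_l)w$ has a non-zero component of color $b+14$ on $\delta_k$, a contradiction. The colors that are at least $N-7$ are excluded symmetrically. Therefore $w=0$, and $G=0$.
\end{proof}

\begin{lem}
\label{lem:BetaGood}
Every curve $\beta_i$ is good.
\end{lem}

\begin{proof}
Since $m_0$ is the only odd multiplicity, Lemma~\ref{lem:Injective} expresses $X$, up to scalars, as a product of squares $x_i^2$ times $x_0$. Cancelling the squares shows that $x_0$ is good. So is $\beta_0=x_0+x_0^*$.

Let $i\neq0$. On each $V_a$, the operator $x_ix_i^*+x_i^*x_i$ is a function of $\sigma_i$. Thus $\beta_i^2$ is good, for every choice of $\beta_i$. Choose $\beta_i$ disjoint from $\beta_0$. The curves $c=\beta_0$ and $c'=\tau_\alpha(\beta_i)$ cross once, and $c$ and $c'^2$ are good. Label the curves in a neighborhood of $c\cup c'$ by their homology classes, with $c=(1,0)$ and $c'=(0,1)$. Resolving two crossings gives
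\begin{align*}
c\,(c'^2-2)&=A^2(1,2)+A^{-2}(-1,2),\\
(c'^2-2)\,c&=A^{-2}(1,2)+A^2(-1,2),\\
c\,(\pm1,2)-(\pm1,2)\,c&=\pm(A^2-A^{-2})\bigl((\pm1,1)^2-c'^2\bigr).
\end{align*}
It follows that the square of the curve $\eta=\tau_c(c')=\tau_{\beta_0}\tau_\alpha(\beta_i)$ is good.

Since $\tau_{\beta_0}\tau_\alpha(\beta_0)=\alpha$, the curve $\eta$ is disjoint from $\alpha$ and preserves each $V_a$. The operator $\eta^2$ determines the color $b$ on $\eta$ up to $b\mapsto N-b$. As $N$ is odd, $J_\eta$ distinguishes these two colors. Therefore $\eta$ is a polynomial in $\eta^2$ and $J_\eta$, and is good. By \eqref{eq:Once}, so are $c'=\tau_c^{-1}(\eta)$ and $\beta_i=\tau_\alpha^{-1}(c')$.
\end{proof}

We can now finish the proof of Proposition~\ref{prop:Bulk}. A non-zero Laurent polynomial in $A$ vanishes at only finitely many levels. By Lemmas~\ref{lem:Bands} and \ref{lem:BetaGood}, every element of $\Sk(S)$ is consequently good. The algebra $\Sk(S-U)$ is finitely generated over $\Z[A^{\pm1}]$ by \cite{Bul2}, and we choose a constant $C$ that works for $x_0$ and for a finite set of generators. These generators preserve each $V_a$. Lemma~\ref{lem:Facts}(5) then shows that $\Phi$ is scalar on $V_a$ for $C\leq a\leq N/2-C$. The scalars agree because $\Phi$ commutes with the non-zero maps $x_0\colon V_a\to V_{a+1}$.
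\end{proof}

\section{The middle colors contain no invariant subspace}
\label{sec:Middle}

\subsection{Twist flows}

Let $\RR_{\SU}(S)$ be the space of conjugacy classes of homomorphisms $r\colon\pi_1(S)\to\SU$. The \emph{twist flow} of a curve $c$ reglues $r$ along $c$ by the matrix $\exp t\bigl(r(c)-r(c)^{-1}\bigr)$. By Goldman \cite{Gol}, the derivative of a polynomial $f$ in the trace functions along this flow is a fixed non-zero multiple of the Poisson bracket $\{\Tr c,f\}$.

Take the base point in $U$. By Lemma~\ref{lem:Bands}, $\pi_1(S)$ is generated by $\alpha$ and by loops $b_i\subset U\cup B_i$ representing the curves $\beta_i$.

\begin{lem}
\label{lem:Classical}
There is no non-empty subset $\Omega\subset\RR_{\SU}(S)$ on which $\Tr\alpha=0$ and which is invariant under the twist flows of $\alpha$ and $\gamma$.
\end{lem}

\begin{proof}
Suppose that $\Omega$ exists. Represent each of its points by a homomorphism $r$ with $r(\alpha)=\mathrm{diag}(\I,-\I)$. The orbit of $r$ under the flow of $\alpha$ consists of the homomorphisms $r_z$, for $|z|=1$, such that
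$$
r_z(\alpha)=r(\alpha),\qquad r_z(b_i)=r(b_i)\,\mathrm{diag}(z,z^{-1}).
$$
For an ascending curve $c$, the function $\Tr r_z(c)$ is a real-valued Laurent polynomial in $z$. Its exponents are bounded by $n(c)$ and have the parity of $n(c)$.

Assume that $\Omega$ is invariant under the flow of $\gamma_j$, as is the case for $j=2g-1$. Then $\{\Tr\gamma_j,\Tr\alpha\}=0$ on $\Omega$, so that $\Tr\gamma_j$ is constant along the flow of $\alpha$ in $\Omega$. Since $n(\gamma_j)$ is odd, $\Tr\gamma_j=0$ on $\Omega$.

If $j\geq1$, we claim that $\Tr c_j=0$ on $\Omega$. Base $\gamma_{j-1}$ and $c=c_j$ at their crossing, so that $\gamma_j=\gamma_{j-1}c^{k_j}$. For $r\in\Omega$, set $P_k(z)=\Tr r_z(\gamma_{j-1}c^k)$ and $y(z)=\Tr r_z(c)$. The relations $P_{k-1}+P_{k+1}=yP_k$ and $P_{k_j}=0$ imply that
$$
P_0=S_{k_j-1}(y)\,P_{k_j-1}.
$$
If $y$ and $P_{k_j-1}$ were both non-zero, the right-hand side would have degree at least $k_j-1>n(\gamma_{j-1})$, because $n(c)$ is odd. This is impossible, and therefore
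$$
\Tr r(c)\cdot\Tr r(\gamma_jc^{-1})=0\quad\text{for every }r\in\Omega .
$$
In a basis where $r(\gamma_j)=\mathrm{diag}(\I,-\I)$, this product is $4\operatorname{Re}(w)\operatorname{Im}(w)$, where $w$ is the upper left entry of $r(c)$. The flow of $\gamma_j$ multiplies $w$ by arbitrary complex numbers of modulus $1$. Hence $w=0$, which proves the claim.

In particular $r(c)^4=\Id$, so that $\tau_c^{k_j}$ fixes every point of $\Omega$. This mapping class or its inverse conjugates the flow of $\gamma_j$ to that of $\gamma_{j-1}$. The set $\Omega$ is thus invariant under the flow of $\gamma_{j-1}$. By descending induction, the traces of $\beta_0=\gamma_0$ and of all the $c_j$ vanish on $\Omega$.

Fix $r\in\Omega$. Since $\Tr r_z(b_0)=0$ for every $z$, the matrix $r(b_0)$ is antidiagonal. Suppose that $r(b_0),\dots,r(b_{j-1})$ are antidiagonal. The curve $c_j$ is represented by $b_jv$, where $v$ is a product of powers of $\alpha$ and of an even number of letters $b_i$ with $i<j$. The matrix $r_z(v)$ is then diagonal and independent of $z$, and the vanishing of $\Tr r_z(c_j)$ shows that $r(b_j)$ is antidiagonal.

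All the matrices $r(b_i)$ are therefore antidiagonal, and $r$ is diagonal on every loop whose algebraic intersection with $\alpha$ is $0$. The curve $\sigma_0$ bounds a subsurface disjoint from $\alpha$, so it is a product of commutators of such loops and $r(\sigma_0)=\Id$. However, $\sigma_0$ is also the commutator of $\alpha$ and $b_0$, which gives $r(\sigma_0)=-\Id$. This contradiction proves the lemma.
\end{proof}

\subsection{The classical limit}

\begin{prop}
\label{prop:Middle}
Fix $C>0$. If $N$ is large enough, no non-zero subspace of $\bigoplus_{|a-N/2|\leq C}V_a$ is invariant under both $\alpha$ and $\gamma$.
\end{prop}

\begin{proof}
Suppose that such a subspace exists for infinitely many $N$, and let $P_N$ be the orthogonal projection onto it. Then $P_N$ commutes with $\alpha$ and $\gamma$. For a skein $f$, set $\mu_N(f)=\Tr(P_Nf)/\Tr(P_N)$. Every curve has norm at most $2$, so we can assume that $\mu_N$ converges on every multicurve. Since $A$ tends to $-1$, the limit is a linear form $\mu$ on the commutative algebra $\Sk^{-1}(S)$, with $\mu(1)=1$. Let $\bar f$ be obtained from $f$ by conjugating its coefficients in the multicurve basis. Passing to the limit, we have
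$$
\mu(\bar ff)\geq0,\qquad \mu\bigl(\bar f(4-c^2)f\bigr)\geq0\ \text{ for every curve }c,\qquad\mu(\alpha^2)=0 .
$$
The last equality holds because $|\lambda_a|\leq2\pi C/N$ when $|a-N/2|\leq C$.

The curves thus act by commuting self-adjoint operators of norm at most $2$ on the Hilbert space defined by $\mu$. By the spectral theorem, $\mu$ is a probability measure on the space of homomorphisms $\Sk^{-1}(S)\to\C$ that send every curve into $[-2,2]$. Let $\Omega$ be its support.

By \cite{Bul1}, each point of $\Omega$ has the form $c\mapsto-\Tr r(c)$ for some $r\colon\pi_1(S)\to\SL(\C)$, and $\Tr r(\alpha)=0$. The character of $r$ is real, so $r$ can be chosen with values in $\SU$ or in $\SL(\R)$ \cite[Proposition~III.1.1]{MS}. In the second case, we can take $r(\alpha)$ to be a rotation by a quarter turn. Then $\Tr r(\sigma_i)$ is the sum of the squares of the entries of $r(b_i)$, and the bound $\Tr r(\sigma_i)\leq2$ forces $r(b_i)$ to be a rotation. In both cases $r$ is unitary, and $\Omega\subset\RR_{\SU}(S)$.

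Let $c$ be $\alpha$ or $\gamma$, and let $f$ be a multicurve. In $\Sk(S)$ we have $cf-fc=(A+1)f'$, where $f'$ specializes at $A=-1$ to a fixed non-zero multiple of $\{\Tr c,f\}$ \cite{Tur, BFK}. Since $P_N$ commutes with $c$, we have $\mu_N(f')=0$. Hence $\mu(\{\Tr c,f\})=0$ for every $f\in\Sk^{-1}(S)$. If $\phi_t$ is the twist flow of $c$, the real analytic function $t\mapsto\int f\circ\phi_t\,d\mu$ then has all its derivatives equal to $0$ at $t=0$, and is constant. The measure $\mu$, and therefore its support $\Omega$, is invariant under the twist flows of $\alpha$ and $\gamma$. This contradicts Lemma~\ref{lem:Classical}.
\end{proof}

\section{The two curves act irreducibly}
\label{sec:End}

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
Let $C$ be as in Proposition~\ref{prop:Bulk}, let $N$ be odd and large, and let $\Phi\in\CC_N$. After subtracting a scalar, $\Phi$ vanishes on $V_a$ for $C\leq a\leq N/2-C$. If $a<C$, a power of $X$ embeds $V_a$ into one of these spaces by Lemma~\ref{lem:Injective}. Since $\Phi$ commutes with $X$, it vanishes on $V_a$ as well.

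The involution $J_{\beta_0}$ anticommutes with $\alpha$, and therefore exchanges $V_a$ and $V_{N-a}$. It also commutes with $\Phi$, so that $\Phi$ vanishes on $V_a$ whenever $|a-N/2|\geq C$. The image of $\Phi$ is then a subspace of $\bigoplus_{|a-N/2|\leq C}V_a$ that is invariant under $\alpha$ and $\gamma$. It is $0$ by Proposition~\ref{prop:Middle}. Thus $\CC_N=\C\,\Id$, and Lemma~\ref{lem:Reduction} applies.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:Sharp}]
Suppose that the level is even. Up to Galois conjugation, we are in the setting of Lemma~\ref{lem:Facts}. Given fewer than $2g$ curves, there is a non-zero class in $H_1(S;\Z/2)$ that has even intersection with each of them. It is represented by a non-separating curve $c$. The involution $J_c$ is not scalar, and it commutes with the given curves.

At level $5$, every curve operator is diagonalizable with at most two eigenvalues. The algebra generated by two curves is then generated by two idempotents, and its irreducible representations have dimension at most $2$. But $\dim V_S\geq5$ when $g\geq2$.
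\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Twists}]
At an odd level $N$, the eigenspaces of $\rho(c)$ are indexed by the weights $2j$ with $0\leq j\leq(N-3)/2$. Up to a common scalar, $\tau_c$ acts on them by $A^{4j(j+1)}$ \cite{BHMV}. As Roberts observed \cite{Rob}, these numbers are distinct when $N$ is prime, so that $\rho(c)$ is a polynomial in the action of $\tau_c$. A subspace invariant under $\tau_\alpha$ and $\tau_\gamma$ is therefore invariant under $\rho(\alpha)$ and $\rho(\gamma)$, and Theorem~\ref{thm:Main} applies.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BHMV} C. Blanchet, N. Habegger, G. Masbaum and P. Vogel, \emph{Topological quantum field theories derived from the Kauffman bracket}, Topology \textbf{34} (1995), 883--927.

\bibitem{BW} F. Bonahon and H. Wong, \emph{The Witten-Reshetikhin-Turaev representation of the Kauffman bracket skein algebra}, Proc. Amer. Math. Soc. \textbf{144} (2016), 2711--2724.

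\bibitem{Bul1} D. Bullock, \emph{Rings of $\mathrm{SL}_2(\mathbb C)$-characters and the Kauffman bracket skein module}, Comment. Math. Helv. \textbf{72} (1997), 521--542.

\bibitem{Bul2} D. Bullock, \emph{A finite set of generators for the Kauffman bracket skein algebra}, Math. Z. \textbf{231} (1999), 91--101.

\bibitem{BFK} D. Bullock, C. Frohman and J. Kania-Bartoszy\'nska, \emph{Understanding the Kauffman bracket skein module}, J. Knot Theory Ramifications \textbf{8} (1999), 265--277.

\bibitem{ChM} L. Charles and J. March\'e, \emph{Multicurves and regular functions on the representation variety of a surface in $\mathrm{SU}(2)$}, Comment. Math. Helv. \textbf{87} (2012), 409--431.

\bibitem{DGS} R. Detcherry, P. Godfard and R. Santharoubane, \emph{On the density and surjectivity of $\mathrm{SO}(3)$-Witten-Reshetikhin-Turaev quantum representations}, preprint, arXiv:2607.09633.

\bibitem{DS} R. Detcherry and R. Santharoubane, \emph{An embedding of skein algebras of surfaces into localized quantum tori from Dehn-Thurston coordinates}, Geom. Topol. \textbf{29} (2025).

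\bibitem{FM} B. Farb and D. Margalit, \emph{A primer on mapping class groups}, Princeton University Press, 2012.

\bibitem{GU} R. Gelca and A. Uribe, \emph{Quantum mechanics and nonabelian theta functions for the gauge group $\mathrm{SU}(2)$}, Fund. Math. \textbf{228} (2015), 97--137.

\bibitem{Gol} W. Goldman, \emph{Invariant functions on Lie groups and Hamiltonian flows of surface group representations}, Invent. Math. \textbf{85} (1986), 263--302.

\bibitem{GL} J. Graham and G. Lehrer, \emph{The representation theory of affine Temperley-Lieb algebras}, Enseign. Math. \textbf{44} (1998), 173--218.

\bibitem{KS} T. Koberda and R. Santharoubane, \emph{Irreducibility of quantum representations of mapping class groups with boundary}, Quantum Topol. \textbf{9} (2018), 633--641.

\bibitem{LW} M. Larsen and Z. Wang, \emph{Density of the $\mathrm{SO}(3)$ TQFT representation of mapping class groups}, Comm. Math. Phys. \textbf{260} (2005), 641--658.

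\bibitem{MN} J. March\'e and M. Narimannejad, \emph{Some asymptotics of topological quantum field theory via skein theory}, Duke Math. J. \textbf{141} (2008), 573--587.

\bibitem{MP} J. March\'e and T. Paul, \emph{Toeplitz operators in TQFT via skein theory}, Trans. Amer. Math. Soc. \textbf{367} (2015), 3669--3704.

\bibitem{MV} G. Masbaum and P. Vogel, \emph{$3$-valent graphs and the Kauffman bracket}, Pacific J. Math. \textbf{164} (1994), 361--381.

\bibitem{MS} J. Morgan and P. Shalen, \emph{Valuations, trees, and degenerations of hyperbolic structures, I}, Ann. of Math. \textbf{120} (1984), 401--476.

\bibitem{Mul} G. Muller, \emph{Skein and cluster algebras of marked surfaces}, Quantum Topol. \textbf{7} (2016), 435--503.

\bibitem{Rob} J. Roberts, \emph{Irreducibility of some quantum representations of mapping class groups}, J. Knot Theory Ramifications \textbf{10} (2001), 763--767.

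\bibitem{San} R. Santharoubane, \emph{Algebraic generators of the skein algebra of a surface}, Algebr. Geom. Topol. \textbf{24} (2024).

\bibitem{Tur} V. Turaev, \emph{Skein quantization of Poisson algebras of loops on surfaces}, Ann. Sci. \'Ecole Norm. Sup. \textbf{24} (1991), 635--704.

\end{thebibliography}

\end{document}
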